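\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{open}{Open problem}

\newcommand{\imp}{\Rightarrow}
\renewcommand{\iff}{\Leftrightarrow}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\m}{{\mathcal M}}
\newcommand{\pam}{\mathrm{PA}^-}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\cost}{cost}
\newcommand{\ph}{\mathrm{PH}}
\newcommand{\linh}{\mathrm{LinH}}
\newcommand{\exph}{\mathrm{EXPH}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\dspace}{\mathrm{DSPACE}}
\newcommand{\io}{\textup{io-}}
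\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\tot}{\mathrm{Tot}_e}
\newcommand{\ch}{\mathrm{Ch}_e}
\newcommand{\ido}{\mathrm{I}\Delta_0}
\newcommand{\bsi}{\mathrm{B}\Sigma_1}
\newcommand{\es}[2]{\exists #1 \! < \! #2 \,}
\newcommand{\eb}[2]{\exists #1 \! \le \! #2 \,}
\newcommand{\ab}[2]{\forall #1 \! \le \! #2 \,}

\title{A complexity-theoretic equivalent \\ of the Wilkie--Paris collection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find a complexity-theoretic containment which is true if and only if $\Pi_1(\bbn) + \neg\Exp \vdash \bsi$, and which is provable in $\ido$ if and only if $\ido + \neg\Exp \vdash \bsi$. It says that, for each machine with boundedly many alternations, the range between linear and exponential time can be cut into finitely many intervals within which additional alternations can replace additional time. It follows that $\ido + \neg\Exp \not\vdash \bsi$, unless every exponential-time language can be decided in subexponential space at infinitely many input lengths.

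We also show that $\ido + \neg\Exp$ proves $\bsi$ exactly if, in all its models, disjoint bounded $\Sigma_1$ sets can be separated by $\Delta_0$ sets. In that case every model of $\ido + \Omega_1 + \neg\Exp$, of any cardinality, has a proper end-extension satisfying any given finite part of $\ido$.
\end{abstract}

No model of bounded induction is known in which exponentiation and $\Sigma_1$ collection both fail. Wilkie and Paris \cite{wp} asked whether there is a reason for this:
\begin{equation}\label{eqn:problem}
\tag{$\star$} \textrm{Is }\bsi\textrm{ a consequence of }\ido + \neg\Exp\,?
\end{equation}
As usual, $\ido$ is the theory of induction for $\Delta_0$ formulas, $\Exp$ states that $2^x$ exists for all $x$, and $\bsi$ consists of the universal closures of
\[\ab{x}{u} \exists y\, \varphi \imp \exists w\, \ab{x}{u} \eb{y}{w} \varphi\]
for $\varphi \in \Delta_0$. The question can also be asked with $\ido$ replaced by $\Pi_1(\bbn)$, the set of true $\Pi_1$ sentences.

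Work on \eqref{eqn:problem} has produced sufficient conditions for each answer. The negative answer, which is the expected one, has been derived from several hypotheses, among them the collapse of the polynomial-time hierarchy and the optimality of Lessan's truth definition for bounded formulas \cite{wp, ferreira, akp}; see also \cite[Section 4.2]{enayat}. In the other direction, Ko{\l}odziejczyk \cite{kol} proved that $\Pi_1(\bbn) + \neg\Exp \vdash \bsi$ under the following assumption:
\begin{equation}\label{eqn:spade}
\tag{$\spadesuit$}
\parbox{0.82\textwidth}{for each $k$, the linear-time hierarchy contains $\Sigma_k\textrm{-TIME}(f^{O(1)})$ for some non-decreasing time-constructible $f$ which has a finite iterate dominating $2^n$.}
\end{equation}
He obtained the same conclusion over $\ido$ from a formalized version of \eqref{eqn:spade}, and he raised the problem of deriving the negative answer from a plausible hypothesis. The closest exact result concerns the parameter-free collection scheme. Cord\'on-Franco, Fern\'andez-Margarit and Lara-Mart\'in \cite{cfl} characterized its provability in $\Pi_1(\bbn) + \neg\Exp$ by a condition on search problems.

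We give a condition on decision problems which is necessary and sufficient for the provability of the full scheme. It is a weakening of \eqref{eqn:spade}, and we call it $(\clubsuit)$. It asks that for every machine with boundedly many alternations there be finitely many time bounds
\[n = t_0(n) \le t_1(n) \le \dots \le t_r(n) = 2^n\]
such that the behaviour of the machine before time $t_{i+1}$ can be computed in time $O(t_i)$, using more alternations. We prove that \eqref{eqn:problem} has a positive answer over $\Pi_1(\bbn)$ if and only if $(\clubsuit)$ is true, and over $\ido$ if and only if $(\clubsuit)$ is provable in $\ido$. So a containment between time hierarchies, as considered in \cite{kol}, is the only possible reason for $\bsi$ to follow from $\neg\Exp$.

We do not refute $(\clubsuit)$, and so we do not answer \eqref{eqn:problem} unconditionally. Its failure is, however, the weakest assumption that gives a negative answer over $\Pi_1(\bbn)$. It follows both from familiar conjectures on time versus space and from the collapse of the polynomial-time hierarchy.

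The main step in extracting algorithms from a proof of $\bsi$ is a separation lemma: if $\bsi$ follows from $\neg\Exp$, then in every model of $\neg\Exp$ any two disjoint $\Sigma_1$ sets are separated by a $\Delta_1$ set. This property, which fails in $\bbn$, is also enough to build end-extensions.

Section 1 fixes notation and recalls a form of Herbrand's theorem. Section 2 derives the equivalence from the separation lemma. Section 3 deals with end-extensions and Section 4 with assumptions that give a negative answer. The separation lemma is proved in Section 5, and Section 6 discusses what remains open.

\section{Preliminaries}

For basic facts about $\ido$, including the $\Delta_0$ definition of $x^y = z$, see \cite{hp}. We work in the language of ordered rings, and $\pam$ is the finite theory of non-negative parts of discretely ordered rings. Throughout the paper, $T$ is a set of $\Pi_1$ sentences which implies $\ido$. The main examples are $\Pi_1(\bbn)$ and $\ido$ itself, which has a $\Pi_1$ axiomatization.

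Definability in a model always allows parameters. A set is $\Delta_1$ if both it and its complement are $\Sigma_1$. In models of $\ido + \bsi$, the $\Delta_1$ relations are closed under bounded quantification. A set $D$ \emph{separates} $A_1$ from $A_0$ if $A_1 \subseteq D$ and $D \cap A_0 = \emptyset$.

We write $|x|$ for the binary length of $x$. For $\m \models \ido$, $\Log\m$ is the set of those $n$ for which $2^n$ exists in $\m$. It is an initial segment closed under addition, and it is bounded exactly if $\m \models \neg\Exp$. In order to treat $\Exp$ and $\Omega_1$ together, we let $e(n)$ be either $2^n$ or $n^2$ and write $\tot$ for the sentence $\forall d\,(e(|d|) \in \Log)$. Thus $\tot$ is equivalent to $\Exp$ in the first case and to $\Omega_1$ in the second. In both cases $\neg\tot$ implies $\neg\Exp$.

A \emph{$\Delta_0$ function} is a function with a $\Delta_0$ graph which $\ido$ proves to be total and polynomially bounded. These functions are closed under composition, definition by $\Delta_0$ cases and bounded minimization, and they may be used freely in $\Delta_0$ formulas. Tuples $\tuple{x_1,\dots,x_k}$ of fixed length are coded using Cantor's pairing function.

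For sequences of variable length we use a simple coding. Any number $L = \tuple{a,Z}$ can be viewed as a \emph{list}. Its \emph{positions} are those $j$ for which $a \ge 2$ and $a^{j+1} \le Z$, and its \emph{entry} at position $j$ is $L_j = \lfloor Z/a^j \rfloor \bmod a$. These notions are $\Delta_0$. All positions are below $|L|$, and all entries are at most $L$. Every sequence $z_0,\dots,z_{\ell-1}$ of standard length is the sequence of entries of a list, namely $\tuple{a,\, a^\ell + \sum_j z_j a^j}$ for large enough $a$.

The $j$-th binary digit of $V$ is $\bit(V,j)$. For every $\Delta_0$ formula $\beta$, $\ido$ proves that if $\ell \in \Log$, then some $V < 2^\ell$ satisfies $\bit(V,j) = 1 \iff \beta(j)$ for all $j < \ell$.

Let $\hh(t)$ be $\bigcup_k \Sigma_k\textrm{-TIME}(O(t))$. For the time bounds we use, $\hh(t) \subseteq \dspace(t)$. The linear-time hierarchy $\linh$ is $\hh(n)$, the polynomial-time hierarchy $\ph$ is $\bigcup_c \hh(n^c)$, and $\exph$ is $\bigcup_c \hh(2^{n^c})$. By \cite{wrathall}, the $\linh$ relations on numbers written in binary are precisely the $\Delta_0$-definable ones. An argument $1^m$, that is, $m$ written in unary, corresponds here to the number $2^m$. A language belongs to $\io\mathcal{C}$ if some language in $\mathcal{C}$ agrees with it on all strings of length $n$, for infinitely many $n$.

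We will use Herbrand's theorem in the form of a game. Let $\chi(z,v,y)$ be a $\Delta_0$ formula, read as ``$y$ refutes the guess $v$ about $z$'', and let $g_0,\dots,g_{r-1}$ be $\Delta_0$ functions. A \emph{play on $(d,z)$} of length $i \le r$ is a tuple $(y_1,\dots,y_i)$ such that
\[\chi(z,\, g_j(d,z,y_1,\dots,y_j),\, y_{j+1}) \qquad \textrm{for all } j < i.\]

\begin{lemma}\label{lem:kpt}
Assume that $T + \neg\tot \vdash \forall z\, \exists v\, \forall y\, \neg\chi(z,v,y)$. Then there are $r, C \ge 1$ and $\Delta_0$ functions $g_0,\dots,g_{r-1}$ such that $T$ proves: if $(y_1,\dots,y_r)$ is a play on $(d,z)$, then
\[e(|d|) \le C \cdot \max(1, |d|, |z|, |y_1|, \dots, |y_r|).\]
\end{lemma}

\begin{proof}
Add symbols for all $\Delta_0$ functions to $T$, together with their definitions. Each $\Delta_0$ formula becomes equivalent to an open one. Substructures of models of the expanded theory are $\Delta_0$-elementary, so the theory has a universal axiomatization.

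By \cite{kpt}, if a universal theory proves $\forall \bar z\, \exists v\, \forall y\, \beta(\bar z,v,y)$ with $\beta$ open, then it proves $\bigvee_{j<r} \beta(\bar z, g_j(\bar z,y_1,\dots,y_j), y_{j+1})$ for some terms $g_0,\dots,g_{r-1}$. Apply this to
\[\forall d, z\, \exists v\, \forall y\, \bigl(v = 2^{e(|d|)} \vee \neg\chi(z,v,y)\bigr).\]
In a play of length $r$, one of the values $g_j(d,z,y_1,\dots,y_j)$ must equal $2^{e(|d|)}$. The inequality follows because the $g_j$ are polynomially bounded.
\end{proof}

\section{The equivalence}

Call a function $t \colon \bbn \to \bbn$ \emph{constructible} if $\{(1^n,1^s) : t(n) \le s\}$ is in $\linh$. Time-constructible functions have this property.

\begin{definition}\label{def:club}
$(\clubsuit_e)$ is the following statement. For every relation $R(x,1^m)$ in $\linh$, there are constructible functions $t_0 \le t_1 \le \dots \le t_r$, with $t_0(n) = n$ and $t_r(n) = e(n)$, and relations $S_0,\dots,S_{r-1}$ in $\linh$, such that
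\[R(x,1^m) \iff S_i(x,m,1^{t_i(|x|)}) \qquad \textrm{whenever } i < r \textrm{ and } m < t_{i+1}(|x|).\]
For $e(n) = 2^n$ we simply write $(\clubsuit)$.
\end{definition}

The typical $R$ is ``$A$ accepts $x$ within $m$ steps'', where $A$ is a $\Sigma_k$ machine. Note that $S_i$ receives $m$ in binary, so it has only time $O(t_i(|x|))$ at its disposal. The number $r$, the functions $t_i$ and the number of alternations used by $S_i$ may all depend on $R$.

To speak of provability, we restate $(\clubsuit_e)$ in a way which does not assume that $2^{e(n)}$ exists. We think of a formula $\theta(x,m,2^s)$ as a prediction, made at time $s$, of the truth value of $\psi(x,2^m)$.

\begin{definition}\label{def:chain}
Let $\psi(x,w)$ and $\theta(x,m,w)$ be $\Delta_0$ formulas. For $n,s,m \in \Log$, say that $\theta$ \emph{errs from $s$ to $m$ at length $n$} if $\theta(x,m,2^s)$ and $\psi(x,2^m)$ have different truth values for some $x$ with $|x| = n$. The $\Pi_1$ sentence $\ch(\psi,\theta,r)$ states that there are no elements
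\[n \le s_0 < s_1 < \dots < s_r\]
of $\Log$ such that $s_r < e(n)$ and $\theta$ errs from $s_i$ to $s_{i+1}$ at length $n$ for each $i<r$.

We say that \emph{$T$ proves $(\clubsuit_e)$} if for every $\psi$ there are $\theta$ and $r \ge 1$ such that $T \vdash \ch(\psi,\theta,r)$.
\end{definition}

The terminology is justified by the next proposition.

\begin{proposition}\label{prop:standard}
$(\clubsuit_e)$ is true if and only if $\Pi_1(\bbn)$ proves $(\clubsuit_e)$.
\end{proposition}

\begin{proof}
Let $R \in \linh$ and $\psi \in \Delta_0$ be related by $R(x,1^m) \iff \psi(x,2^m)$.

Suppose that $t_i, S_i$ are as in Definition \ref{def:club}. For $s \ge n$, let the \emph{index} of $s$ be the greatest $i < r$ with $t_i(n) \le s$. Let $\theta(x,m,2^s)$ say that $S_i(x,m,1^{t_i(n)})$ holds, where $n = |x|$ and $i$ is the index of $s$. By constructibility, $\theta$ can be taken to be $\Delta_0$. If $\theta$ errs from $s$ to $m < e(n)$ at length $n$, then $m \ge t_{i+1}(n)$. Hence $i+1 < r$, and $m$ has a greater index than $s$. There are only $r$ indices, so $\ch(\psi,\theta,r)$ is true.

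Conversely, suppose that $\ch(\psi,\theta,r)$ is true. Put $t_0(n) = n$. Let $t_{i+1}(n)$ be the least $m$ such that $t_i(n) < m < e(n)$ and $\theta$ errs from $t_i(n)$ to $m$ at length $n$. If no such $m$ exists, let $t_{i+1}(n) = e(n)$. Then $t_r = e$. We have $t_{i+1}(n) \le s$ exactly if either $e(n) \le s$, or $\theta$ errs at length $n$ from $t_i(n)$ to some $m$ with $t_i(n) < m \le s$. By induction on $i$, this is a $\Delta_0$ condition on $2^n$ and $2^s$, so each $t_i$ is constructible. Finally, let $S_i(x,m,1^s)$ be $R(x,1^m)$ if $m \le s$, and $\theta(x,m,2^s)$ otherwise.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\Pi_1$ theory $T$ implying $\ido$, the following are equivalent:
\begin{itemize}
\item[(a)] $T + \neg\tot \vdash \bsi$;
\item[(b)] in every model of $T + \neg\tot$, any two disjoint bounded $\Sigma_1$ sets are separated by a $\Delta_0$ set;
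\item[(c)] $T$ proves $(\clubsuit_e)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
$\Pi_1(\bbn) + \neg\Exp \vdash \bsi$ if and only if $(\clubsuit)$ is true, and $\ido + \neg\Exp \vdash \bsi$ if and only if $\ido$ proves $(\clubsuit)$. The same holds for $\neg\Omega_1$, with $n^2$ in place of $2^n$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:standard}.
\end{proof}

The implications from (a) rest on the following lemma, whose proof is postponed to Section \ref{sec:separation}. It is important that the formula $\eta$ does not depend on the model.

\begin{lemma}[separation lemma]\label{lem:separation}
Assume that $T + \neg\tot \vdash \bsi$. Let $\sigma_0(x), \sigma_1(x)$ be $\Sigma_1$ formulas such that $T \vdash \forall x\, \neg(\sigma_0(x) \wedge \sigma_1(x))$. Then there is a $\Delta_0$ formula $\eta(x,q)$ such that every $\m \models T + \neg\tot$ has a $\Delta_1$ subset $D$ with these properties:
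\begin{itemize}
\item[(i)] $D$ separates the set defined by $\sigma_1$ from the set defined by $\sigma_0$;
\item[(ii)] for each $a \in \m$ there is $q \in \m$ such that $x \in D \iff \eta(x,q)$ for all $x < a$.
\end{itemize}
\end{lemma}

\begin{corollary}\label{cor:separation}
Assume that $T + \neg\tot \vdash \bsi$ and $\m \models T + \neg\tot$. Then any two disjoint $\Sigma_1$ subsets of $\m$ are separated by a $\Delta_1$ set whose intersection with each interval $[0,a)$ is $\Delta_0$.
\end{corollary}

\begin{proof}
Let the sets be defined by $\exists y\, \varphi_\varepsilon(x,y,c)$ for $\varepsilon = 0,1$, where $\varphi_\varepsilon \in \Delta_0$ and $c \in \m$. Let $\sigma_\varepsilon(\tuple{x,z})$ be
\[\exists y\, \bigl(\varphi_\varepsilon(x,y,z) \wedge \ab{y'}{y} \neg\varphi_{1-\varepsilon}(x,y',z)\bigr).\]
These two formulas are provably incompatible, and for $z = c$ they define the given sets. Take $\{x : \tuple{x,c} \in D\}$ for $D$ as in Lemma \ref{lem:separation}.
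\end{proof}

For the implications to (a), say that a model $\m \models \ido$ \emph{extrapolates} if for every $\Delta_0$ formula $\psi(x,w)$ and every $a \in \m$, there is a $\Delta_0$ relation $E$ on $\m$ such that
\[E(x,m) \iff \psi(x,2^m) \qquad \textrm{for all } x < a \textrm{ and } m \in \Log\m.\]

\begin{lemma}\label{lem:extrapolation}
If $\m \models \ido + \neg\Exp$ extrapolates, then $\m \models \bsi$.
\end{lemma}

\begin{proof}
Suppose that $\m \models \ab{x}{u} \exists y\, \varphi(x,y,c)$ with $\varphi \in \Delta_0$. Let $\psi(\tuple{x,z},w)$ be $\es{y}{w}\varphi(x,y,z)$, and take $E$ for $\psi$ and some $a > \tuple{u,c}$. Fix $b \notin \Log\m$.

For $x \le u$, let $h(x)$ be the least $m \le b$ such that $E(\tuple{x,c},m)$. If $\varphi(x,y,c)$ holds, then so does $E(\tuple{x,c},|y|)$. Thus $h(x)$ exists and belongs to $\Log\m$. By the choice of $E$, it follows that $x$ has a witness below $2^{h(x)}$. The range of $h$ is a bounded $\Delta_0$ set, so it has a greatest element $m$. This element is in $\Log\m$, and every $x \le u$ has a witness below $2^m$.
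\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication from (a) to (b) is contained in Corollary \ref{cor:separation}.

Assume (b), and let $\m \models T + \neg\tot$. Given $\psi$ and $a$, divide the pairs $\tuple{x,m}$ with $x < a$ and $m \in \Log\m$ into two sets, according to the truth value of $\psi(x,2^m)$. These are disjoint bounded $\Sigma_1$ sets, and a $\Delta_0$ set separating them shows that $\m$ extrapolates. So (a) holds by Lemma \ref{lem:extrapolation}.

Assume (c), and again let $\m$, $\psi$, $a$ be given. Let $\psi'(x,w)$ be $\psi(x^-,w)$, where $x^-$ is $x$ with its leading bit deleted, and take $\theta, r$ such that $T \vdash \ch(\psi',\theta,r)$. Choose $n \in \Log\m$ so large that $a \le 2^{n-1}$ and $e(n) \notin \Log\m$. Put $s_0 = n$. For as long as possible, choose $s_{i+1} > s_i$ in $\Log\m$ such that $\theta$ errs from $s_i$ to $s_{i+1}$ at length $n$. All elements of $\Log\m$ are below $e(n)$, so the process stops at some $s = s_i$ with $i < r$. For $x < a$ and $m \in \Log\m$, the formula $\psi(x,2^m)$ is then equivalent to
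\[\bigl(m \le s \wedge \psi(x,2^m)\bigr) \vee \bigl(m > s \wedge \theta(2^{n-1}+x,\, m,\, 2^s)\bigr).\]
This is $\Delta_0$ with parameters $2^{n-1}$ and $2^s$. So $\m$ extrapolates, and (a) follows.

It remains to derive (c) from (a). Fix $\psi$. Let $\sigma_1(\tuple{x,m})$ be $\exists w\,(w = 2^m \wedge \psi(x,w))$, let $\sigma_0$ be the same formula with $\neg\psi$ in place of $\psi$, and take $\eta$ from Lemma \ref{lem:separation}. Let $\chi(z,q,y)$ be the $\Delta_0$ formula
\[\eb{m}{y} \eb{x}{z} \bigl(y = 2^m \wedge \neg(\psi(x,y) \iff \eta(\tuple{x,m},q))\bigr).\]
In a model of $T + \neg\tot$, the pairs $\tuple{x,m}$ with $x \le z$ and $m \in \Log$ form a bounded set. So Lemma \ref{lem:separation} gives
\[T + \neg\tot \vdash \forall z\, \exists q\, \forall y\, \neg\chi(z,q,y).\]
Take $r$, $C$ and $g_0,\dots,g_{r-1}$ from Lemma \ref{lem:kpt}. The rest of the argument takes place in $T$.

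Let $n \le s$ be in $\Log$, and put $d = 2^n - 1$, so that $|d| = n$. We define a play on $(d,d)$, the \emph{canonical play up to $s$}. Given $y_1,\dots,y_j$ with $j < r$, let $y_{j+1}$ be the least $y \le 2^s$ such that $\chi(d, g_j(d,d,y_1,\dots,y_j), y)$. The play ends when there is no such $y$, or when it has length $r$. Write $\iota(s)$ for its length. If $s \le s'$, then the canonical play up to $s$ is an initial part of the one up to $s'$.

For $|x| = n$, define $\theta(x,m,2^s)$ to be
\[\begin{cases}
\eta(\tuple{x,m},\, g_i(d,d,y_1,\dots,y_i)) & \textrm{if } i = \iota(s) < r,\\
m \le C(s+1) \wedge \psi(x,2^m) & \textrm{if } \iota(s) = r.
\end{cases}\]
This is a $\Delta_0$ formula, because $r$ is standard and, in the second case, $2^m \le (2 \cdot 2^s)^C$.

Suppose that $n \le s < s' < e(n)$ and that $\theta$ errs from $s$ to $s'$ at length $n$. If $\iota(s) = r$, then $s' < e(n) \le C(s+1)$ by Lemma \ref{lem:kpt}, and the second case of the definition leaves no room for an error. So $i = \iota(s) < r$. The error then means that $2^{s'}$ refutes the guess $g_i(d,d,y_1,\dots,y_i)$, and therefore $\iota(s') > \iota(s)$. As $\iota$ takes values in $\{0,\dots,r\}$, we have proved $\ch(\psi,\theta,r+1)$.
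\end{proof}

\section{End-extensions}

In \cite{kol}, collection is obtained from end-extensions which satisfy finite fragments of induction. We now show that such extensions must exist if collection is provable at all. As in \cite{kol}, the structure of the extension will be determined by relations definable in the original model. We need a mild condition on $\m$:
\begin{equation}\label{eqn:room}
\tag{$\dagger$}
\textrm{for each } b \notin \Log\m \textrm{ there is } m \notin \Log\m \textrm{ such that } km \le b \textrm{ for all } k \in \bbn.
\end{equation}
All models of $\ido + \Omega_1$ satisfy \eqref{eqn:room}, with $m = \lfloor \sqrt b \rfloor$. So do all recursively saturated models of $\ido$, since $\lfloor b/k \rfloor \notin \Log\m$ for each standard $k \ge 1$.

\begin{theorem}\label{thm:end}
Let $\m \models \ido + \bsi + \neg\Exp$ satisfy \eqref{eqn:room}, and assume that any two disjoint $\Sigma_1$ subsets of $\m$ are separated by a $\Delta_1$ set. Then for every $\Pi_1$ sentence $\pi$ true in $\m$, there is a proper end-extension of $\m$ to $\kk \models \pam + \pi$.
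\end{theorem}

\begin{proof}
Skolemize $\pam + \pi$ using least witnesses for the bounded existential quantifiers. This gives $\Delta_0$ functions $f_1,\dots,f_k$, including $+$ and $\cdot$, and an open formula $\alpha(\bar z)$ in the language $\{0,1,\le,f_1,\dots,f_k\}$, such that $\forall \bar z\, \alpha$ holds in $\m$ and logically implies $\pam + \pi$. Fix a standard $C \ge 2$ such that $|f_i(z_1,\dots,z_j)| \le C \cdot \max(1,|z_1|,\dots,|z_j|)$ for each $f_i$.

We consider terms built by means of the $f_i$ from a single variable $\mathsf{w}$ and constants $\underline{c}$ for $c \in \m$. We code $\underline{c}$ by $\tuple{0,c}$, the variable by $\tuple{1,0}$, and $f_i(\bar\tau)$ by $\tuple{i+1,\tuple{\bar\tau}}$. A \emph{formation list} is a list $P \in \m$ in which every entry is a constant, the variable, or $f_i$ applied to earlier entries. For $m \in \Log\m$, an \emph{evaluation of $P$ at $m$} is a list with the same positions as $P$. Its entry at a given position is $c$, $2^m$, or the value of $f_i$ on the corresponding earlier entries, according to the form of the entry of $P$. By $\Delta_0$ induction on positions, any two evaluations at $m$, even of different lists, assign equal values to equal terms. So ``$\tau$ has value $z$ at $m$'' defines a partial function with a $\Sigma_1$ graph.

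For a formation list $P$ with $\ell$ positions, put
\[\cost(P,m) = (\ell+1)\, C^\ell s, \qquad \textrm{where } s = |P| + m + 1.\]
The relation $\cost(P,m) \le b$ is $\Delta_0$. If $\cost(P,m) \in \Log\m$, then $P$ has an evaluation at $m$. To see this, note that $a = 2^{C^\ell s}$ and $a^\ell$ exist. By $\Delta_0$ induction on $j \le \ell$, there is a number below $a^j$ whose digits in base $a$ evaluate the first $j$ entries of $P$, with the $i$-th digit of length at most $C^i s$.

Consider the triples $\tuple{\tau,\tau',m}$ such that $m \in \Log\m$ and $\tau, \tau'$ have values $z, z'$ at $m$. Those with $z \le z'$ and those with $z > z'$ form disjoint $\Sigma_1$ sets. Take a $\Delta_1$ set separating the first from the second, and write $\tau \preceq_m \tau'$ if $\tuple{\tau,\tau',m}$ belongs to it. This notation makes sense for all $m \in \m$. Write $\tau \approx_m \tau'$ if $\tau \preceq_m \tau'$ and $\tau' \preceq_m \tau$.

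Call $P$ \emph{coherent at $m$} if the following conditions hold whenever all the terms involved, except possibly $\underline{c'}$ in (5), are entries of $P$:
\begin{enumerate}
\item[(1)] $\preceq_m$ is reflexive, transitive and total;
\item[(2)] if $\bar\tau \approx_m \bar\tau'$ componentwise, then $f_i(\bar\tau) \approx_m f_i(\bar\tau')$;
\item[(3)] $\underline{c} \preceq_m \underline{c'}$ exactly if $c \le c'$, and $f_i(\underline{c_1},\dots,\underline{c_j}) \approx_m \underline{f_i(c_1,\dots,c_j)}$;
\item[(4)] $\alpha(\bar\tau)$ holds when $0, 1, \le, =$ are read as $\underline{0}, \underline{1}, \preceq_m, \approx_m$;
\item[(5)] if $\tau \preceq_m \underline{c}$, then $\tau \approx_m \underline{c'}$ for some $c' \le c$;
\item[(6)] if $|c| \le m$, then $\mathsf{w} \not\preceq_m \underline{c}$.
\end{enumerate}
All quantifiers here are bounded, so by $\bsi$ coherence is a $\Delta_1$ property of $P$ and $m$. If $P$ has an evaluation at $m$, then $\preceq_m$ compares the actual values of the terms involved, and so $P$ is coherent at $m$. Hence the $\Pi_1$ set
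\[X = \{b : \textrm{whenever } \cost(P,m) \le b, \textrm{ the formation list } P \textrm{ is coherent at } m\}\]
contains $\Log\m$.

We claim that $X \ne \Log\m$. Otherwise, fix $b_0 \notin \Log\m$. For each $b \le b_0$ there is some $y$ which either equals $2^b$ or witnesses $b \notin X$. For $b \in \Log\m$ only the first option is available. So $\bsi$ gives a common bound on $2^b$ for all $b \in \Log\m$, which is impossible.

Take $b \in X \setminus \Log\m$, and let $m$ be given by \eqref{eqn:room}. Since $m \notin \Log\m$, we have $|P| < m$ for every $P \in \m$. So if $P$ is a formation list of standard length $\ell$, then $\cost(P,m) \le 2(\ell+1)C^\ell m \le b$, and $P$ is coherent at $m$. Any finitely many terms of standard depth occur together in such a list. Thus (1)--(6) hold for all terms of standard depth.

Let $\kk$ consist of these terms modulo $\approx_m$, ordered by $\preceq_m$. By (1) and (2) this is a well-defined structure, and by (3) the map $c \mapsto \underline{c}$ embeds $\m$ in $\kk$. By (4), $\kk \models \pam + \pi$. By (5), $\kk$ is an end-extension of $\m$, and by (6) the element $\mathsf{w}$ lies above $\m$.
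\end{proof}

\begin{corollary}\label{cor:end}
The conditions of Theorem \ref{thm:main} are also equivalent to:
\begin{itemize}
\item[(d)] for each finite $T_0 \subseteq T$, every model of $T + \neg\tot$ satisfying \eqref{eqn:room} has a proper end-extension to a model of $\pam + T_0$.
\end{itemize}
In particular, if the answer to \eqref{eqn:problem} is positive, then every model of $\ido + \Omega_1 + \neg\Exp$ has a proper end-extension satisfying any given finite part of $\ido$.
\end{corollary}

\begin{proof}
Condition (a) implies (d) by Corollary \ref{cor:separation} and Theorem \ref{thm:end}.

Assume (d). It is enough to verify $\bsi$ in a recursively saturated $\m \models T + \neg\tot$, and this is done by the usual argument. Suppose that $\m \models \ab{x}{u}\exists y\, \varphi$, and let $\beta(w)$ be $\ab{x}{u}\eb{y}{w}\varphi$. Take a proper end-extension $\kk \models \pam$ which satisfies the least number principle for $\beta$. All elements of $\kk \setminus \m$ satisfy $\beta$, and there is no least one among them. So the least element satisfying $\beta$ is in $\m$.
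\end{proof}

\section{Assumptions giving a negative answer}

The time bounds in $(\clubsuit)$ are not specified. However, there are only finitely many of them, so some step from $t_i$ to $t_{i+1}$ has to be long. This yields containments between familiar classes.

\begin{theorem}\label{thm:consequences}
If $\Pi_1(\bbn) + \neg\Exp \vdash \bsi$, then:
\begin{itemize}
\item[(i)] $\exph \subseteq \io\hh(2^{n^\varepsilon})$ for every $\varepsilon > 0$;
\item[(ii)] for every $k$ there is $c$ such that $\Sigma^p_k \subseteq \io\hh(n^c)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:main}, $(\clubsuit)$ holds.

(i) We may assume that $\varepsilon = 1/d$ for an integer $d \ge 1$. Let $Q$ be accepted by a $\Sigma_k$ machine $A$ which runs in time $2^{\ell^c}$ on inputs of sufficiently large length $\ell$, where $c \ge 1$ is an integer. For a string $z$ of length $\ell \le n-2$, let $x(z,n)$ be the number with binary expansion $1z10^{n-\ell-2}$. Apply $(\clubsuit)$ to the relation ``$x$ has the form $x(z,n)$, and $A$ accepts $z$ within $m$ steps''. This gives $t_0,\dots,t_r$ and $S_0,\dots,S_{r-1}$.

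Put $K = d(c+1)+1$. For each large $n$ there is $i < r$ such that
\[\log t_{i+1}(n) \ge (\log t_i(n))^K,\]
since otherwise $n = \log t_r(n) < (\log n)^{K^r}$. Let $n_0 = 2$ and $n_{j+1} = 2^{n_j}$. Fix an $i$ for which the displayed inequality holds at infinitely many $n = n_j$. For such an $n$, put $u = \lceil \log t_i(n) \rceil$ and $\ell = u^d$. Then $n \le t_i(n) \le 2^u$, so $\ell$ tends to infinity with $n$. If $n$ is large, then also
\[\ell + 2 \le \ell^{c+1} < (u-1)^K \le \log t_{i+1}(n) \le n.\]
In particular $2^{\ell^c} < t_{i+1}(n)$. Hence all strings $z$ of length $\ell$ satisfy
\[z \in Q \iff S_i\bigl(x(z,n),\, 2^{\ell^c},\, 1^{t_i(n)}\bigr).\]

Consider the following algorithm. On an input $z$ of length $\ell = u^d$, it looks for $n = n_j$ with $\ell + 2 \le n \le 2^u$. There is at most one such $n$, because $2^u \le 2^\ell$. It then guesses $s \le 2^u$, verifies that $s = t_i(n)$, and evaluates $S_i(x(z,n), 2^{\ell^c}, 1^s)$. If any step fails, it rejects. The algorithm calls $\linh$ relations only on inputs of length $O(2^u)$, so its language is in $\hh(2^{\ell^{1/d}})$. It agrees with $Q$ at the infinitely many lengths found above.

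(ii) Let $U$ be a universal $\Sigma_k$ machine. Thus for every $Q \in \Sigma^p_k$ there is a string $w$, beginning with $1$, such that $U$ runs in polynomial time on the inputs $wz$ and accepts $wz$ exactly if $z \in Q$. Apply $(\clubsuit)$ to ``$U$ accepts $x$ within $m$ steps''. Let $i$ be greatest such that, for some integer $c \ge 1$, we have $t_i(n) \le n^c$ infinitely often. Fix such a $c$. Then $i < r$, and $t_{i+1}$ eventually exceeds every polynomial.

Given $Q$ and $w$, let $n^{c'}$ bound the running time of $U$ on inputs $wz$ of large length $n$. For large $n$ and $|wz| = n$,
\[z \in Q \iff S_i(wz,\, n^{c'},\, 1^{t_i(n)}).\]
An $\hh(n^c)$ algorithm can guess and verify $t_i(n)$ and evaluate the right-hand side whenever $t_i(n) \le n^c$, and reject otherwise.
\end{proof}

\begin{corollary}\label{cor:negative}
Each of the following implies that $\Pi_1(\bbn) + \neg\Exp \not\vdash \bsi$, and hence that the answer to \eqref{eqn:problem} is negative:
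\begin{itemize}
\item[(1)] $\mathrm{EXP} \not\subseteq \io\dspace(2^{n^\varepsilon})$ for some $\varepsilon > 0$;
\item[(2)] $\mathrm{PSPACE} \not\subseteq \io\hh(2^{n^\varepsilon})$ for some $\varepsilon > 0$;
\item[(3)] $\mathrm{NP} \not\subseteq \io\dspace(n^c)$ for every $c$;
\item[(4)] $\ph$ collapses.
\end{itemize}
\end{corollary}

\begin{proof}
Assumptions (1) and (2) contradict part (i) of Theorem \ref{thm:consequences}, and (3) contradicts part (ii).

If $\ph = \Sigma^p_k$, then $\hh(2^n) \subseteq \Sigma_k\textrm{-TIME}(2^{O(n)})$ by padding. Consider the set of strings $1^j0^{n-j}$ which the $j$-th $\Sigma_k$ machine does not accept within $2^{n^2}$ steps. It is in $\exph$, and it differs from each language in $\Sigma_k\textrm{-TIME}(2^{O(n)})$ at all large lengths. This contradicts part (i) for $\varepsilon = 1$.
\end{proof}

That (4) gives a negative answer to \eqref{eqn:problem} was known; see \cite{akp, kol}. Assumptions like (1), which say that time cannot be simulated in much smaller space even infinitely often, are familiar from derandomization \cite{sipser, nw}.

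\section{The separation lemma}\label{sec:separation}

We now prove Lemma \ref{lem:separation}. Collection provides a correct classification of the entries of any one list, and Herbrand's theorem finds it after a bounded number of wrong guesses. We fix a finite set $S$ which makes the number of wrong guesses that can occur on lists containing $S$ as small as possible. Once that number has been reached, the next guess can be trusted. Extracting advice from a strategy that handles many instances at once is an idea used in \cite{kpt} and in the theory of bounded queries \cite{abg}.

\begin{proof}[Proof of Lemma \ref{lem:separation}]
Write $\sigma_\varepsilon(x)$ as $\exists y\, \varphi_\varepsilon(x,y)$ with $\varphi_\varepsilon \in \Delta_0$. We view a number $V$ as a guess, for each position $j$ of a list $L$, as to which of $\sigma_0(L_j), \sigma_1(L_j)$ may be true. Accordingly, let $\chi(L,V,y)$ be the $\Delta_0$ formula
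\[\textrm{``for some position $j$ of $L$ and some $\varepsilon \le 1$, } \varphi_\varepsilon(L_j,y) \textrm{ and } \bit(V,j) \ne \varepsilon\textrm{''}.\]

We first check that $T + \bsi \vdash \forall L\, \exists V\, \forall y\, \neg\chi(L,V,y)$. Suppose that every guess about $L$ is refuted. By collection, there is $w$ such that every $V < 2^{|L|}$ is refuted by some $y \le w$. Take $V < 2^{|L|}$ such that $\bit(V,j) = 1$ exactly if $j$ is a position of $L$ and $\eb{y}{w}\varphi_1(L_j,y)$. Let $y \le w$. If $\varphi_1(L_j,y)$ holds, then $\bit(V,j) = 1$. If $\varphi_0(L_j,y)$ holds, then $\sigma_1(L_j)$ fails, so $\bit(V,j) = 0$. Thus no $y \le w$ refutes $V$, a contradiction.

Since $T + \neg\tot \vdash \bsi$, Lemma \ref{lem:kpt} applies to $\chi$. Let $g_0,\dots,g_{r-1}$ be the resulting functions. For $p = \tuple{d, L^0, \rho}$ and $u = \tuple{L, j, y_1,\dots,y_r}$, let $\delta(x,p,u)$ say:
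\begin{itemize}
\item every entry of $L^0$ is an entry of $L$,
\item $j$ is a position of $L$, and $L_j = x$,
\item $\rho < r$, and $(y_1,\dots,y_\rho)$ is a play on $(d,L)$.
\end{itemize}
Let $\gamma(p,u)$ say that $\rho < r$ and $\bit(g_\rho(d,L,y_1,\dots,y_\rho),\, j) = 1$. Both are $\Delta_0$ formulas, written as disjunctions over the $r$ possible values of $\rho$. Finally, let $\eta(x,\tuple{p,c})$ say that there is $u \le c$ with $\delta(x,p,u)$, and that the least such $u$ satisfies $\gamma(p,u)$. So far nothing depends on a model.

Now let $\m \models T + \neg\tot$, and fix $d \in \m$ such that $e(|d|) \notin \Log\m$. Since $\Log\m$ is closed under multiplication by standard numbers, Lemma \ref{lem:kpt} shows that there is no play of length $r$ on $(d,L)$ for any $L \in \m$.

For an externally finite set $S \subseteq \m$, let the \emph{rank} of $S$ be the greatest length of a play on $(d,L)$, as $L$ ranges over all lists in $\m$ whose entries include the elements of $S$. Such lists exist, and the empty tuple is always a play. So the rank is a well-defined element of $\{0,\dots,r-1\}$. Choose a finite set $S$ whose rank $\rho$ is as small as possible. Let $L^0$ be a list whose entries are exactly the elements of $S$, and put $p = \tuple{d,L^0,\rho}$. We claim that $\m$ satisfies:
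\begin{itemize}
\item[(A)] for every $x$ there is $u$ such that $\delta(x,p,u)$;
\item[(B)] if $\delta(x,p,u)$, then $\sigma_1(x)$ implies $\gamma(p,u)$, and $\sigma_0(x)$ implies $\neg\gamma(p,u)$.
\end{itemize}

For (A), note that the rank of $S \cup \{x\}$ is at least $\rho$, by minimality. So there is a list $L$ whose entries include $S \cup \{x\}$, with a play of length $\rho$ on $(d,L)$. This gives $u$.

For (B), let $u = \tuple{L,j,y_1,\dots,y_r}$ and $V = g_\rho(d,L,y_1,\dots,y_\rho)$. If some $y$ refuted $V$, then $(y_1,\dots,y_\rho,y)$ would be a play of length $\rho+1$ on $(d,L)$. This is impossible, because the entries of $L$ include $S$, which has rank $\rho$. So $V$ is not refuted. As $L_j = x$, it follows that $\sigma_\varepsilon(x)$ implies $\bit(V,j) = \varepsilon$.

Let $D$ be the set of those $x$ for which the least $u$ with $\delta(x,p,u)$ satisfies $\gamma(p,u)$. By (A), both $D$ and its complement are $\Sigma_1$. By (B), $D$ has property (i). For (ii), we use the assumption of the lemma a second time: $\m$ satisfies $\bsi$. Given $a$, apply collection to (A) to find $c$ such that every $x < a$ has some $u \le c$ with $\delta(x,p,u)$. Then $x \in D \iff \eta(x,\tuple{p,c})$ for all $x < a$.
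\end{proof}

\section{Concluding remarks}

Over $\Pi_1(\bbn)$, what is left of \eqref{eqn:problem} is a question of complexity theory alone: is $(\clubsuit)$ false? Over $\ido$, a negative answer might be easier to obtain, since it is enough to show that $(\clubsuit)$ is unprovable. By Corollary \ref{cor:separation}, one model of $\ido + \neg\Exp$ with a pair of disjoint $\Sigma_1$ sets that no $\Delta_1$ set separates would suffice. Collection need not fail in that model.

The containments in Theorem \ref{thm:consequences} hold only at infinitely many lengths, because we have no control over where the time bounds $t_i(n)$ lie. For this reason, assumptions (1)--(3) of Corollary \ref{cor:negative} ask for hardness at almost all lengths. We do not know whether ordinary separations of complexity classes are enough.

\begin{open}
Does $(\clubsuit)$ imply \eqref{eqn:spade}, or at least $\ph = \linh$?
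\end{open}

\end{document}
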